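\documentclass[11pt,reqno]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title{A short proof of the existence theorem for\\ $m$-Haar graphical representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $m$-Haar graphical representation ($m$-HGR) of a group $G$ is a regular graph whose automorphism group is isomorphic to $G$ and acts semiregularly with $m$ orbits, each an independent set. For $m\geq3$, Du, Feng, Xia and Yang determined the finite groups that have no $m$-HGR. We give a short proof of their theorem that needs no computer. One construction, based on the square of a path, works for every $m\geq5$ and every group of order at least $3$, and one more works for $m=4$. For $m=3$ we use two constructions and two small examples. The nontrivial exceptional groups are dealt with by counting orbits.

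\emph{Keywords}: $m$-Haar graphical representation; $m$-Cayley graph; semiregular group.

\emph{MSC2020}: 05C25, 20B25.
\end{abstract}

\section{Introduction}

A classical problem asks which finite groups occur as the full automorphism group of a graph on whose vertices they act regularly. Its solution was completed by Godsil~\cite{Godsil}, and Babai~\cite{Babai80} solved the analogous problem for digraphs. Du, Feng and Spiga~\cite{DFS} then considered regular graphs on which the group acts semiregularly with a prescribed number $m$ of orbits. Forbidding edges inside the orbits leads to the following notion from~\cite{DFXY}.

\begin{definition}
Let $m\geq2$. An \emph{$m$-Haar graphical representation} ($m$-HGR) of a group $G$ is a regular graph $\Gamma$ such that $\Aut(\Gamma)$ is isomorphic to $G$ and acts semiregularly on the vertices with $m$ orbits, each an independent set.
\end{definition}

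The name refers to the Haar graphs of~\cite{HMP}, which correspond to $m=2$. In that case Morris and Spiga~\cite{MS} showed that the finite groups without a representation are the abelian groups and ten others. Directed and oriented versions are treated in~\cite{DFS2} and~\cite{Du}. For $m\geq3$ the answer is the following theorem of Du, Feng, Xia and Yang~\cite{DFXY}, where $D_6$ is the dihedral group of order $6$.

\begin{theorem}\label{main}
For $m\geq3$, the finite groups $G$ with no $m$-HGR are exactly the following:
\begin{enumerate}[\rm(a)]
\item $C_1$, $C_2$, $C_3$, $C_4$, $C_5$, $C_2^2$ and $D_6$, when $m=3$;
\item $C_1$, $C_2$ and $C_3$, when $m=4$;
\item $C_1$ and $C_2$, when $m=5$;
\item $C_1$, when $6\leq m\leq9$.
\end{enumerate}
\end{theorem}

The proof in~\cite{DFXY} treats twelve small groups with the help of \textsc{Magma}. It divides the other groups into three classes by their number of generators, and for each class it constructs four graphs and analyzes the subgraphs induced on their neighborhoods. Three extension lemmas serve to increase $m$ in steps of two.

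The proof given here needs no extension lemmas, no distinction between odd and even $m$, and no machine computation. We choose the graphs so that their triangles are few and can be listed for many groups at once. For $m\geq4$ the list does not depend on the group at all. Besides elementary facts on groups of order at most $13$, we quote only the following result on asymmetric graphs. It settles the trivial group, and it is quoted for the same purpose in~\cite{DFXY}.

\begin{theorem}\label{trivial}
\emph{(The case $G=1$ of \cite[Theorem~1.1]{DFS}; see also~\cite{BI}.)} For $m\geq2$, there is a regular graph on $m$ vertices with trivial automorphism group if and only if $m\geq10$.
\end{theorem}

Several ingredients are borrowed. The notation and the use of triangles to recognize orbits follow~\cite{DFXY}. Lemma~\ref{rigid} is a variant of~\cite[Lemma~4.2]{DFXY}, the graphs in Lemmas~\ref{ranktwo} and~\ref{four} are variations on those of~\cite[Section~4]{DFXY}, and two of the three sets in Lemma~\ref{rankthree} are taken from~\cite[Section~5]{DFXY}. The idea of telling generators apart through the quotients of consecutive ones goes back to Babai~\cite{Babai74,Babai80}. Copies of a known graph are joined by edges lying in no triangle in~\cite[Section~3]{DFS}, and the action used in Lemma~\ref{count} is the usual equivalence of voltage assignments~\cite{GT}.

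Section~\ref{approach} sets up the method, and Section~\ref{small} treats the exceptions and three small groups that need their own examples. Sections~\ref{three} and~\ref{large} contain the general constructions for $m=3$ and $m\geq4$, and the latter ends with the proof of Theorem~\ref{main}. All groups and graphs are finite.

\section{Approach}\label{approach}

Let $G$ be a group and $m\geq3$. Take subsets $T_{i,j}$ of $G$, for $1\leq i,j\leq m$, with $T_{i,i}=\emptyset$ and $T_{j,i}=T_{i,j}^{-1}$. They define a graph $\Gamma$ on $G\times\{1,\dots,m\}$ in which
\[
(g,i)\text{ is adjacent to }(sg,j)\quad\text{for all }g\in G\text{ and }s\in T_{i,j}.
\]
If $\Gamma$ is regular, it is called an \emph{$m$-Haar graph} of $G$, with \emph{parts} $G_i=G\times\{i\}$. Right multiplication makes $G$ a semiregular subgroup of $\Aut(\Gamma)$ whose orbits are the parts. Up to isomorphism, the $m$-HGRs of $G$ are the $m$-Haar graphs with $\Aut(\Gamma)=G$. In constructions we specify $T_{i,j}$ only for $i<j$, and sets not mentioned are empty.

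Each $s\in T_{i,j}$ gives a perfect matching between $G_i$ and $G_j$, which we call the \emph{label} $s\in T_{i,j}$. Thus an element lying in several of the sets gives several labels. For $i<j<k$, a \emph{triple} on the indices $i,j,k$ is a solution $(r,s,l)$ of
\[
rs=l,\qquad r\in T_{j,k},\quad s\in T_{i,j},\quad l\in T_{i,k}.
\]
The triangles of $\Gamma$ are the sets $\{(g,i),(sg,j),(lg,k)\}$ arising from triples. The \emph{weight} of a label is the number of triples containing it, which is also the number of triangles through any one of its edges.

A set of vertices or edges is \emph{invariant} if $\Aut(\Gamma)$ preserves it. A part or label is invariant if it can be singled out by means of weights, triples, and parts or labels already known to be invariant.

\begin{lemma}\label{rigid}
Let $\Gamma$ be an $m$-Haar graph of $G$, and let $G\leq A\leq\Aut(\Gamma)$. If $A$ preserves every part, and the labels preserved by $A$ form a connected spanning subgraph, then $A=G$.
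\end{lemma}

\begin{proof}
An element of $A$ that fixes a vertex also fixes its partner in each preserved matching, and hence fixes every vertex. So $|A|=|G_1|=|G|$.
\end{proof}

Let $d(G)$ be the least size of a generating set of $G$. Given generators $h_1,\dots,h_t$ with $t=d(G)$, we always write
\[
h_0=1\quad\text{and}\quad r_i=h_ih_{i-1}^{-1}\quad(1\leq i\leq t).
\]
By minimality, none of $h_1,\dots,h_t$ can occur exactly once in a relation among them. In particular, $1,r_1,\dots,r_t$ are distinct.

\begin{lemma}\label{letters}
Let $1\leq i,l\leq t$ and $0\leq j\leq t$. Then $r_ih_j=h_l$ if and only if either $(j,l)=(i-1,i)$, or $(j,l)=(i,i-1)$ and $r_i^2=1$.
\end{lemma}

\begin{proof}
Suppose that $h_ih_{i-1}^{-1}h_j=h_l$. If $l=i$, then $j=i-1$. Otherwise both $h_i$ and $h_l$ must occur a second time, so $j=i$ and $l=i-1$. In that case the equation says that $r_i=r_i^{-1}$. The converse is clear.
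\end{proof}

For $n\geq5$, let $P_n^2$ be the graph on $\{1,\dots,n\}$ in which $i$ and $j$ are adjacent when $1\leq|i-j|\leq2$. Its valencies are $2,3,4,\dots,4,3,2$, and every edge lies in a triangle. \emph{An automorphism of $P_n^2$ that fixes $1$ is trivial.} Indeed, $2$ is the only neighbor of $1$ of valency $3$, and for $i\geq2$ the only neighbor of $i-1$ outside $\{1,\dots,i\}$ is $i+1$.

For the nonexistence proofs, let $W$ be the group of all permutations
\[
(g,i)\mapsto(a_ig^\varphi,i^\sigma),\qquad a_1,\dots,a_m\in G,\quad\varphi\in\Aut(G),\quad\sigma\in S_m.
\]
It contains $G$ as a subgroup of index
\[
N=|G|^{m-1}\,|\Aut(G)|\,m!.
\]
It acts on the $m$-Haar graphs of $G$, putting $a_jT_{i,j}^\varphi a_i^{-1}$ in position $(i^\sigma,j^\sigma)$. Call an $m$-Haar graph \emph{free} if its stabilizer in $W$ is $G$. The \emph{partite complement} of an $m$-Haar graph is obtained by replacing $T_{i,j}$ with $G\setminus T_{i,j}$ for all $i\neq j$.

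\begin{lemma}\label{count}
If $G$ has an $m$-HGR, then it has a free $m$-Haar graph of valency at most $(m-1)|G|/2$. A $W$-invariant family of fewer than $N$ graphs contains no free graph.
\end{lemma}

\begin{proof}
An $m$-HGR is free. Its partite complement has the same stabilizer in $W$, and the two valencies add up to $(m-1)|G|$. The $W$-orbit of a free graph has size $N$.
\end{proof}

\section{Some small groups}\label{small}

In the first four lemmas we show that no $m$-Haar graph of valency at most $(m-1)|G|/2$ is free, which suffices by Lemma~\ref{count}. When $m=3$, regularity means that $T_{1,2}$, $T_{2,3}$ and $T_{3,1}$ have a common size $k$, so we have $k\leq|G|/2$.

\begin{lemma}\label{noabelian}
No group of order at most $5$ has a $3$-HGR.
\end{lemma}

\begin{proof}
For $G=C_2^2$ there are at most $6^3$ graphs for each $k$, and $6^3<576=N$.

Let $G$ be cyclic, written additively. As $k\leq2$, the $k$-subsets of $G$ fall into at most two classes under translation. After rotating the indices we may therefore assume that $T_{3,1}=T_{1,2}+c$ for some $c\in G$. Then
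\[
(g,1)\mapsto(-g,1),\qquad(g,2)\mapsto(-g-c,3),\qquad(g,3)\mapsto(-g-c,2)
\]
is an element of $W\setminus G$. It interchanges the labels $s\in T_{1,2}$ and $s+c\in T_{3,1}$ and preserves each label in $T_{2,3}$, so the graph is not free.
\end{proof}

\begin{lemma}\label{noD6}
The group $D_6$ has no $3$-HGR.
\end{lemma}

\begin{proof}
Identify $G$ with the symmetric group on $\{0,1,2\}$, composing from right to left. Here $N=1296$. All automorphisms of $G$ are inner, so apart from renumbering the parts, $W$ acts by $T_{i,j}\mapsto a_jT_{i,j}a_i^{-1}$. For each $k\leq1$ there are at most $216$ graphs. So let $k\in\{2,3\}$.

The nine sets $[u,v]=\{g\in G\mid g(u)=v\}$ are exactly the pairs consisting of an even and an odd permutation. Hence a $k$-set not contained in a coset of $A_3$ is uniquely of the form $[u,v]$ if $k=2$, or $C\bigtriangleup[u,v]$ with $C$ a coset of $A_3$ if $k=3$. When $T_{i,j}$ has this form, call it \emph{marked}, with mark $u$ at $i$ and mark $v$ at $j$. Call an index \emph{tied} if it carries two marks and they are equal. Since $a_j[u,v]a_i^{-1}=[a_i(u),a_j(v)]$, the number of marked sets and the number of tied indices are preserved by $W$.

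Let $k=2$. There are six unmarked and nine marked sets, so the numbers of graphs with $0,1,2,3$ marked sets are $216,972,1458,729$. The third family consists of $486$ graphs with a tied index and $972$ without. All the resulting families have fewer than $N$ members.

Let $k=3$. Give the sets $C$ and $C\bigtriangleup[u,v]$ the sign of the permutations in $C$. The product of the three signs is preserved by $W$. Fix this product, which leaves four choices for the signs. The numbers of graphs with $0,1,2,3$ marked sets are then $4,108,972,2916$. In the last family, $4\binom3f3^f6^{3-f}$ graphs have $f$ tied indices, that is, $864,1296,648,108$ for $f=0,1,2,3$.

Only the family with $f=1$ has as many as $N$ members, and it has exactly $N$. It contains the graph with
\[
T_{1,2}=T_{1,3}=A_3\bigtriangleup[0,0]\quad\text{and}\quad T_{2,3}=C\bigtriangleup[1,1]
\]
for the appropriate coset $C$. As $T_{2,3}=T_{2,3}^{-1}$, this graph admits the automorphism interchanging $(g,2)$ and $(g,3)$ for all $g$. So the family is not a single orbit of size $N$, and it contains no free graph.
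\end{proof}

\begin{lemma}\label{nofour}
Neither $C_2$ nor $C_3$ has a $4$-HGR.
\end{lemma}

\begin{proof}
Let $n=|G|$, so that $N=192$ if $n=2$ and $N=1296$ if $n=3$. Regularity gives $|T_{1,2}|=|T_{3,4}|$, $|T_{1,3}|=|T_{2,4}|$ and $|T_{1,4}|=|T_{2,3}|$. Since $W$ only permutes these three sizes, we may fix them up to order. Note that $G$ has exactly $n$ subsets of each size other than $0$ and $n$. If one of the sizes is $0$ or $n$, there are at most $6n^4<N$ graphs. Otherwise, if $n=2$, there are $64<N$ graphs.

It remains to take $G=\mathbb{Z}_3$ with all sizes in $\{1,2\}$, so that they have at most three orderings. Let $c_{ij}$ be the single element of $T_{i,j}$ or of $G\setminus T_{i,j}$. Then $c_{ji}=-c_{ij}$, and apart from renumbering, $W$ acts by $c_{ij}\mapsto\pm c_{ij}+a_j-a_i$, with the same sign for all $i,j$. Form the sums $c_{ij}+c_{jk}+c_{ki}$ for $ijk=123,134,142,243$. The number of nonzero sums is preserved by $W$. The four sums add up to $0$, and each of the $27$ quadruples with total $0$ arises from $27$ choices of the $c_{ij}$. The numbers of these quadruples with $0,1,2,3,4$ nonzero entries are $1,0,12,8,6$. So the graphs fall into $W$-invariant families of size at most $3\cdot12\cdot27=972<N$.
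\end{proof}

\begin{lemma}\label{nofive}
The group $C_2$ has no $5$-HGR.
\end{lemma}

\begin{proof}
Here $N=1920$. The valency is at most $4$, and it is even because five times it equals $2\sum_{i<j}|T_{i,j}|$. Let $\Sigma$ be the graph on $\{1,\dots,5\}$ whose edges are the pairs with $|T_{i,j}|=1$. If $\Sigma$ is disconnected, multiplying the parts in one component by the involution of $G$ gives an automorphism in $W\setminus G$. So assume that $\Sigma$ is connected. Then its valencies are $2$ or $4$.

If the Haar graph has valency $2$, then $\Sigma$ is a $5$-cycle, and there are $12\cdot2^5<N$ such graphs. Suppose that it has valency $4$. The pairs with $T_{i,j}=G$ form a perfect matching on the vertices of valency $2$ in $\Sigma$, so there are $0$, $2$ or $4$ such vertices. If there are none, then $\Sigma=K_5$, which gives $2^{10}<N$ graphs. There cannot be two, since each would be adjacent to the three vertices of valency $4$. If there are four, we may assume that $\Sigma$ consists of the triangles $125$ and $345$ and that $T_{1,3}=T_{2,4}=G$. Applying an element of $W$, we may also assume that $T_{i,5}=\{1\}$ for all $i\leq4$. Then $(g,i)\mapsto(g,i^\sigma)$ with $\sigma=(1\,2)(3\,4)$ is an automorphism in $W\setminus G$.
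\end{proof}

We turn to the three groups that need examples of their own.

\begin{lemma}\label{C2}
The group $C_2$ has an $m$-HGR for every $m\geq6$.
\end{lemma}

\begin{proof}
Write $G=\{1,x\}$. Let $T_{i,j}=\{1\}$ for every edge $\{i,j\}$ of $P_{m-1}^2$, and let
\[
T_{1,m}=G,\qquad T_{m-2,m}=\{1\},\qquad T_{m-1,m}=T_{2,m-1}=\{x\}.
\]
The graph is $4$-regular. The labels in the display have weight $0$, so the edges lying in triangles form two disjoint copies of $P_{m-1}^2$, on the sets $\{g\}\times\{1,\dots,m-1\}$. Thus $G_m$ is the set of vertices in no triangle, and $G_1$ is the set of vertices with two neighbors in $G_m$. Since $P_{m-1}^2$ has no nontrivial automorphism fixing $1$, every part is invariant. Hence so is the label of each one-element set $T_{i,j}$. These labels form a connected spanning subgraph, and Lemma~\ref{rigid} applies.
\end{proof}

Whenever $m=3$, we write from now on
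\[
S=T_{1,2},\qquad R=T_{2,3},\qquad L=T_{1,3}.
\]

\begin{lemma}\label{sporadic}
Both $C_6$ and $C_2^3$ have a $3$-HGR.
\end{lemma}

\begin{proof}
For $G=\mathbb{Z}_6$, let $\Gamma$ be given by $S=\{0,3\}$, $R=\{0,2\}$ and $L=\{0,1\}$. Its only triple is $(0,0,0)$. Let $\Gamma'$ be its partite complement and let $A=\Aut(\Gamma')$. An independent $6$-set of $\Gamma'$ other than a part has at most two vertices in each part. It would therefore induce $K_{2,2,2}$ in $\Gamma$, which is impossible as all weights in $\Gamma$ are at most $1$. So $A$ permutes the parts, and $A\leq\Aut(\Gamma)$. The three pairs of parts induce in $\Gamma$ unions of cycles of lengths $4$, $6$ and $12$ respectively, so $A$ preserves each part. The two labels in each of $S$, $R$, $L$ have different weights, so $A$ preserves every label. As $\Gamma$ is connected, Lemma~\ref{rigid} shows that $\Gamma'$ is a $3$-HGR.

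For $G=\langle a,b,c\rangle=C_2^3$, take $S=\{1,a,b,ab\}$, $R=\{1,a,c,bc\}$ and $L=\{1,a,b,c\}$. The triples are
\[
(1,1,1),\ (1,a,a),\ (1,b,b),\ (a,1,a),\ (a,a,1),\ (a,ab,b),\ (c,1,c),\ (bc,b,c).
\]
In the order listed, the weights are $3,2,2,1$ on $S$, $3,3,1,1$ on $R$, and $2,2,2,2$ on $L$. A vertex of $G_1$, $G_2$, $G_3$ thus lies on respectively one, three, two edges of weight $3$. So the parts are invariant, and then so are the labels $1,ab\in S$. In $R$, only $a$ shares a triple with $ab\in S$, the other label of weight $3$ is $1$, and of $c$ and $bc$ only $c$ shares a triple with $1\in S$. Hence every label in $R$ is invariant. Since $1\in R$ and $\langle R\rangle=G$, these labels together with $1\in S$ form a connected spanning subgraph, and Lemma~\ref{rigid} applies.
\end{proof}

\section{Existence of $3$-HGRs}\label{three}

\begin{lemma}\label{ranktwo}
If $d(G)\leq2$ and $|G|\geq7$, then $G$ has a $3$-HGR.
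\end{lemma}

\begin{proof}
We first choose $x,y,z$ with $G=\langle x,y\rangle$ and
\begin{equation}\label{xyz}
\begin{gathered}
x^2\neq1,\qquad y\notin\{x^{-2},x^{-1},1,x,x^2\},\\
z\notin\{x^{-2},x^{-1},1,x,yx^{-2},yx^{-1},y,y^2\}.
\end{gathered}
\end{equation}
If $G$ is cyclic, let $x$ be a generator and $y=x^3$. Otherwise take a generating pair $x,y$. If both are involutions, replace $x$ by $xy$, which is not an involution because $G\neq C_2^2$. So we may assume that $x^2\neq1$, and we have $y\notin\langle x\rangle$. When $|G|\geq9$, an element $z$ exists by counting. When $|G|\in\{7,8\}$, take $z=yx$. This works because either $G$ is cyclic and $z=x^4$, or $x$ has order $4$ and $y\notin\langle x\rangle$.

Let
\[
S=\{1,x,x^2\},\qquad R=\{1,y,z\},\qquad L=\{1,x,y\}.
\]
By~\eqref{xyz}, the triples are $(1,1,1)$, $(1,x,x)$ and $(y,1,y)$. In the order listed, the weights are therefore $2,1,0$ on $S$, $2,1,0$ on $R$, and $1,1,1$ on $L$. So $G_2$ is invariant, being the set of vertices on two edges of weight $2$. Since $1\in L$ and $\langle L\rangle=G$, the bipartite graph induced on $G_1\cup G_3$ is connected. Hence an automorphism either preserves $G_1$ and $G_3$ or interchanges them.

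Suppose that it interchanges them. Then it maps the labels $1,x,x^2\in S$ to the labels $1,y,z\in R$ respectively. The $4$-cycle $(1,1),(x,2),(x,1),(x^2,2)$ has labels $x,1,x,x^2$. Its image starts at some $(g,3)$ and has labels $y,1,y,z$, so it is
\[
(g,3),\ (y^{-1}g,2),\ (y^{-1}g,3),\ (y^{-2}g,2),\qquad\text{with }zy^{-2}g=g.
\]
This gives $z=y^2$, contrary to~\eqref{xyz}. So the parts are invariant, and the weights show that all labels in $S$ and $R$ are invariant. These labels form a connected spanning subgraph, and Lemma~\ref{rigid} applies.
\end{proof}

\begin{lemma}\label{rankthree}
If $d(G)\geq3$ and $G\neq C_2^3$, then $G$ has a $3$-HGR.
\end{lemma}

\begin{proof}
Let $h_1,\dots,h_t$ generate $G$, where $t=d(G)$. If $t=3$, we arrange that $r_2^2\neq1$ as follows. Take generators $a,b,c$. If all are involutions, then two of them, say $a$ and $b$, do not commute, and we replace $a$ by $ab$. So we may assume that $a^2\neq1$, and we put $(h_1,h_2,h_3)=(b,ab,c)$. Now let
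\[
S=\{h_0,h_1,\dots,h_t\},\qquad R=\{1,r_1,\dots,r_t\},\qquad L=\{w,h_1,\dots,h_t\},
\]
where $w$ is any element outside $RS$.

Such an element exists. For $t=3$, the equations $r_ih_{i-1}=h_i$ give $|RS|\leq13$, while $C_2^3$ is the only group of order at most $13$ that needs three generators. For $t\geq4$, take $w=h_2h_4$, which is not in $S$. A relation $h_2h_4=h_ih_{i-1}^{-1}h_j$ would need one of $2,4$ to equal $j$ and the other to lie in $\{i-1,i\}$. The generator indexed by the odd member of $\{i-1,i\}$ would then occur exactly once, which is impossible.

By Lemma~\ref{letters}, the triples are
\[
(1,h_i,h_i),\quad(r_i,h_{i-1},h_i)\quad(1\leq i\leq t),\qquad(r_i,h_i,h_{i-1})\quad(2\leq i\leq t,\ r_i^2=1).
\]
Only $w\in L$ has weight $0$. So $G_2$ is invariant, being the set of vertices on no edge of weight $0$. The label $1\in R$ has weight $t$, and the other labels in $R$ have weight at most $2$. The labels in $S$ have weight at most $3$, and at most $2$ when $t=3$, because then $r_2^2\neq1$. Thus $1\in R$ is the unique label of greatest weight meeting $G_2$. It is therefore invariant, and so are $G_3$ and $G_1$.

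The label $h_0\in S$ is invariant, as the only label in $S$ that shares no triple with $1\in R$. Suppose that $h_0,\dots,h_{i-1}\in S$ and $h_1,\dots,h_{i-1}\in L$ are invariant, where $1\leq i\leq t$. The only further label in $L$ sharing a triple with $h_{i-1}\in S$ is $h_i$, so it is invariant. Then so is $h_i\in S$, which completes a triple with $1\in R$ and $h_i\in L$. By induction, every label in $S$ is invariant. Together with $1\in R$ these labels form a connected spanning subgraph, and Lemma~\ref{rigid} applies.
\end{proof}

Lemmas~\ref{sporadic},~\ref{ranktwo} and~\ref{rankthree} combine to give the following.

\begin{proposition}\label{propthree}
Every group of order at least $6$ other than $D_6$ has a $3$-HGR.
\end{proposition}

\section{Existence of $m$-HGRs for $m\geq4$}\label{large}

In this section $|G|\geq3$. If $G$ is cyclic, let $x$ be a generator, $y=x^2$ and $X=Y=\emptyset$. Otherwise let $h_1,\dots,h_t$ generate $G$, where $t=d(G)$, and put
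\[
x=h_1,\qquad y=h_2,\qquad X=\{h_3,\dots,h_t\},\qquad Y=\{r_3,\dots,r_t\}.
\]
In both cases $|X|=|Y|$, and the sets $X$, $Y$ and $H=\langle x,y\rangle$ are pairwise disjoint. Moreover $y\notin\{1,x\}$, and $y\neq x^{-1}$ if $|G|\geq4$.

Say that a permutation $\pi$ of $G$ \emph{respects} a subset $T$ if $\pi(Tg)=T\pi(g)$ for all $g\in G$. Every permutation respects $\{1\}$, and one that respects $T$ and $T'$ also respects $T\setminus T'$. If an automorphism of an $m$-Haar graph has the form
\begin{equation}\label{diagonal}
(g,i)\mapsto(\pi(g),i)\qquad(g\in G,\ 1\leq i\leq m),
\end{equation}
then $\pi$ respects every $T_{i,j}$.

\begin{lemma}\label{chain}
A permutation $\pi$ of $G$ that respects $\{x\}$, $\{y\}$, $X$ and $Y$ is a right multiplication.
\end{lemma}

\begin{proof}
It suffices to show that $\pi$ respects $\{h\}$ for each $h$ in a generating set, since then $\pi(g)=g\pi(1)$ for all $g$. This is given when $d(G)\leq2$. Otherwise let $3\leq i\leq t$, and assume inductively that $\pi$ respects $\{h_{i-1}\}$ and $\{h_{i-2}\}$. Then $\pi$ respects $Yh_{i-1}$, and hence also $(X\cap Yh_{i-1})\setminus\{h_{i-2}\}$. By Lemma~\ref{letters}, this set is $\{h_i\}$.
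\end{proof}

\begin{lemma}\label{four}
Every group of order at least $4$ has a $4$-HGR.
\end{lemma}

\begin{proof}
Let
\begin{gather*}
T_{1,2}=T_{1,3}=\{1,x\},\qquad T_{2,4}=\{1,x^{-1}\},\qquad T_{3,4}=\{1,y\},\\
T_{1,4}=\{y\}\cup X,\qquad T_{2,3}=\{1\}\cup Y.
\end{gather*}
The graph is regular of valency $|X|+5$. Every triple has exactly one entry from $T_{1,4}$ or $T_{2,3}$, and its other entries lie in $H$. So no triple involves $X$ or $Y$. As $y\notin\{1,x,x^{-1}\}$, there are just four triples:
\[
(1,1,1)\text{ and }(1,x,x)\text{ on }1,2,3;\qquad(y,1,y)\text{ on }1,3,4;\qquad(1,1,1)\text{ on }2,3,4.
\]
Thus $1\in T_{2,3}$ has weight $3$, $1\in T_{1,3}$ has weight $2$, and all other weights are at most $1$. These two labels are invariant. Hence so are $G_2\cup G_3$ and $G_1\cup G_3$, and therefore all four parts. The label $1\in T_{2,4}$ is the only one of positive weight in $T_{2,4}$, so it is invariant too.

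These three labels join the vertices $(g,1),(g,3),(g,2),(g,4)$ in a path, so every automorphism has the form~\eqref{diagonal}. Then $\pi$ respects $T_{1,2}\setminus\{1\}=\{x\}$, $T_{3,4}\setminus\{1\}=\{y\}$, $T_{1,4}\setminus\{y\}=X$ and $T_{2,3}\setminus\{1\}=Y$. By Lemma~\ref{chain}, the automorphism lies in $G$.
\end{proof}

\begin{lemma}\label{five}
Every group of order at least $3$ has an $m$-HGR for every $m\geq5$.
\end{lemma}

\begin{proof}
Put $Z_i=X$ for odd $i$ and $Z_i=Y^{-1}$ for even $i$, and let
\begin{gather*}
T_{i,i+2}=\{1\}\quad(1\leq i\leq m-2),\qquad T_{i,i+1}=\{1\}\cup Z_i\quad(2\leq i\leq m-2),\\
T_{1,2}=\{1,x\}\cup X,\qquad T_{m-1,m}=\{1,y\}\cup Z_{m-1},\qquad T_{1,m}=\{x\}\cup X.
\end{gather*}
The graph is regular of valency $2|X|+4$.

A triple can only lie on indices $i,i+1,i+2$, or on $1,3,5$ when $m=5$. The latter does not occur, as $1\notin T_{1,m}$. The former requires $rs=1$ with $s\in T_{i,i+1}$ and $r\in T_{i+1,i+2}$. Since $X$, $Y$ and $H$ are pairwise disjoint, this forces $r,s\in H$. At least one of the two sets meets $H$ only in $1$, so $r=s=1$. Hence the edges lying in triangles form disjoint copies of $P_m^2$, one on each set $\{g\}\times\{1,\dots,m\}$. Call these copies \emph{strips}.

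Automorphisms permute the strips. They also preserve $G_1\cup G_m$, the set of vertices of valency $2$ in their strip. Let $Q=\{x\}\cup X$. The edges of weight $0$ at $(g,1)$ lead to $(qg,2)$ and $(qg,m)$ with $q\in Q$, and so to exactly $|Q|$ strips. Those at $(g,m)$ lead to $(q^{-1}g,1)$ with $q\in Q$ and also to $(y^{-1}g,m-1)$. As $y\notin Q$, they lead to more than $|Q|$ strips. Thus $G_1$ is invariant.

Since $P_m^2$ has no nontrivial automorphism fixing $1$, every automorphism has the form~\eqref{diagonal}. Then $\pi$ respects
\begin{gather*}
T_{1,2}\setminus T_{3,4}=\{x\},\qquad T_{m-1,m}\setminus T_{m-3,m-2}=\{y\},\\
T_{3,4}\setminus\{1\}=X,\qquad T_{3,2}\setminus\{1\}=Y.
\end{gather*}
By Lemma~\ref{chain}, the automorphism lies in $G$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
An $m$-HGR of $C_1$ is a regular graph on $m$ vertices with trivial automorphism group, so Theorem~\ref{trivial} settles this group. Let $G$ be nontrivial. In the cases listed in (a)--(c), $G$ has no $m$-HGR by Lemmas~\ref{noabelian}--\ref{nofive}. In all other cases it has one: by Proposition~\ref{propthree} if $m=3$, by Lemma~\ref{four} if $m=4$, and by Lemmas~\ref{five} and~\ref{C2} if $m\geq5$.
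\end{proof}

\end{document}
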